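# Boundary condition independence of the mobility edge at the Anderson transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three dimensional Anderson model is studied for site energies with a Lorentzian component of arbitrarily small width. The insulating phase is proved to be the same for periodic, mixed and fixed boundary conditions, and for any boundary hopping in between. Boundaries increase the localization length by at most a power of its logarithm, times a factor that depends on an upper bound for the conductance. The critical exponent is therefore also independent of the boundary conditions if the conductance stays bounded at the transition.

Disorder drives a three dimensional gas of non-interacting electrons from a metal to an insulator [1]. According to scaling theory, the critical behavior is fixed by dimension and symmetry [2].

Some critical quantities nevertheless depend on the boundaries. This was seen in level statistics [3], and Slevin, Ohtsuki and Kawarabayashi [4] saw it in the scaling function and the conductance distribution. Their fits gave the same critical disorder and exponent for three boundary conditions. To my knowledge neither invariance has been proved, and the first is disputed. Cerovski [5] reported that the boundary hopping shifts the critical disorder by up to 1%, for both box and Lorentzian disorder.

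The difficulty is that a face might conduct while the bulk does not, as can happen in other symmetry classes [6]. The rigorous bulk criterion of Aizenman, Schenker, Friedrich and Hundertmark [7] explicitly leaves such boundary states open. A recent preprint [8] proves pure point spectrum in two dimensions for box disorder, but does not treat a surface coupled to a three dimensional bulk.

In this letter boundary states are excluded throughout the insulating phase. The hopping across the boundary in direction $k$ is any $t_k\in[-1,1]$. The choices $(t_1,t_2)=(1,1)$, $(1,0)$ and $(0,0)$ are the periodic, mixed and fixed conditions of [4]. We treat the localization length first and the conductance second.

The method uses voltage probes [9] and the relation between Lorentzian disorder and random phases [10]. The Dirichlet energy of a scattering matrix, its decrease under Lorentzian averaging, and the removal of probes scale by scale all appear in [8]. The new ingredients are an adaptive lower bound on that decrease (Lemma 6) and an induction over faces, edges and corners.

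We use the Hamiltonian

$$H=\sum_{\langle x,y\rangle}V_{xy}C_x^\dagger C_y+\sum_x W(u_x+\gamma v_x)C_x^\dagger C_x \tag{1}$$

on the cubic lattice. All $u_x$ and $v_x$ are independent. The $u_x$ have any common law with $\mathbb E\ln(1+|u|)<\infty$, the $v_x$ have density $1/\pi(1+v^2)$, and $\gamma>0$. This covers the Lloyd model and box disorder with an arbitrarily small Lorentzian broadening.

The hopping is 1 except on *seams*. Seam $k$ consists of the bonds between the planes $z_k=0$ and $z_k=1$, and has hopping $t_k$. Distances are in the maximum norm, and $B_r(x)$ is the cube of radius $r$. Put $\Gamma=W\gamma$. Unless stated otherwise, constants $c,C>0$ depend only on $\Gamma$, locally uniformly.

A site is *open* if $\Gamma v_x$ is replaced by $-i\Gamma$, which attaches a one channel lead. In a finite system let $G=(H-E_F)^{-1}$. It exists almost surely, because a null vector must vanish on the open sites and the real principal minors are almost surely nonzero. On the open sites put

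$$S_{xy}=\delta_{xy}+2i\Gamma G_{xy},\qquad T_{xy}=|S_{xy}|^2,\qquad \tau_x=1-T_{xx}. \tag{2}$$

The matrix $S$ is symmetric and unitary. For disjoint sets, $T(X,Y)=\|S_{YX}\|_2^2$ is the sum of $T_{xy}$ over their open sites, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Isolate the cube $B_{2r}(x)$, and open both $B_r(x)$ and the surface layer $\partial B_{2r}(x)$. Let $T$ be the transmission between them. On $\mathbb Z^3$ with seams $t=(t_1,t_2,t_3)$, define

$$\omega_r(x)=\mathbb E\,T^{1/4},\qquad \xi(t)=\min\{r:\sup_x\omega_r(x)\le\epsilon_0\},\qquad \bar g(t)=1+\sup_{r,x}\mathbb E\,T .$$

The constant $\epsilon_0$ is fixed in Lemma 3. Thus the localization length $\xi$ is the size at which the conductance becomes small. Its bulk value is $\xi_b=\xi(1,1,1)$.

**Theorem 1.** *If $\xi_b=\infty$, then $\xi(t)=\infty$ for all $t$. If $\xi_b<\infty$, then $\bar g(t)<\infty$ and*

$$\xi_b\le\xi(t)\le C(\bar g(t),\Gamma)\;\xi_b\ln^{21}(2+\xi_b). \tag{3}$$

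Consider also a bar with cross section $L\times L$, boundary hoppings $t_1,t_2$ and layers $0,\dots,n$. Let $g(L,n)$ be twice the transmission between its open end layers. Let $\lambda(L)$ be the usual quasi-one dimensional localization length, that is, the decay length of the end-to-end Green function of the closed bar [11].

**Theorem 2.** *For each $E_F$, $W$ and $\gamma$ exactly one of the following holds, and it is the same one for all $t_1,t_2$.*

*(I) $\xi=\xi(t_1,t_2,0)$ is finite, and $\mathbb E\,g(L,n)\le CL^2e^{-n/C\xi}$ and $\lambda(L)\le C\xi$ for all $L,n\ge8\xi$.*

*(II) $\mathbb E\,g(L,n)\ge c$ for all large $n$ and all $L\ge 8n$.*

We begin with the effect of *closing* a set $M$ of open sites, that is, restoring their $v_y$. The phases $\zeta_y=(v_y+i)/(v_y-i)$ are independent and uniform on the unit circle. With $\zeta=\mathrm{diag}(\zeta_y)$, the Woodbury identity gives, on the remaining sites,

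$$S'=S+S_{\cdot M}(\zeta^{-1}-S_{MM})^{-1}S_{M\cdot}. \tag{4}$$

For one site $y$, put $\rho=S_{yy}$ and $\kappa=\zeta/(1-\rho\zeta)$. Then

$$S'_{ab}=S_{ab}+\kappa S_{ay}S_{yb},\qquad \mathbb E\kappa=\mathbb E\kappa^2=0,\qquad \tau_y|\kappa|^2=1+2\,\mathrm{Re}\,\rho\kappa . \tag{5}$$

If $\tau_y=0$ nothing changes, and we read $0/0$ as $0$. It follows that $\mathbb E T'_{ab}=T_{ab}+T_{ay}T_{yb}/\tau_y$. For a complex function $\varphi$ on the open sites, the energy $Q(\varphi)=\frac12\sum T_{ab}|\varphi_a-\varphi_b|^2$ therefore drops in the mean by

$$d_y=\Big|\sum_aT_{ay}(\varphi_a-\varphi_y)\Big|^2\Big/\tau_y . \tag{6}$$

Likewise, the mean change of $T(X,Y)$ is

$$\begin{cases}+\,T(y,X)\,T(y,Y)/\tau_y, & y\notin X\cup Y,\\[2pt] -\,T(y,X^c)\,T(y,Y)/\tau_y\le -T(y,Y)^2/\tau_y, & y\in X.\end{cases} \tag{7}$$

The next site to be closed may be chosen by looking at the current $S$. This does not affect the final law of the potential. By (6), opening more sites and extending $\varphi$ to them can only increase $\mathbb EQ(\varphi)$. Also $T(X,Y)\le Q(\psi)$ whenever $\psi=1$ on $X$ and $\psi=0$ on $Y$.

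Let $m_s(X,Y|Z)=\mathbb E\,T(X,Y)^s$ when exactly $X\cup Y\cup Z$ is open. Here $s\in\{\frac14,1\}$, and $Z$ may overlap $X$ and $Y$. Write $m=m_{1/4}$.

**Lemma 1.** *The quantity $m_s$ is increasing and subadditive in $X$ and in $Y$, and decreasing in $Z$. Also $m_1(X,Y|Z)\le|X|\,m(X,Y|Z)$.*

*Proof.* Monotonicity in $X$ and $Y$ follows from (7) and Jensen's inequality. On closing a site outside $X\cup Y$, the block $S'_{YX}$ is analytic in $|\zeta|<1$ and equals $S_{YX}$ at $\zeta=0$. Since $\|S'_{YX}\|_2^{2s}$ is subharmonic, $m_s$ decreases in $Z$. For subadditivity, split the sum defining $T$ and close the extra open sites. The last claim follows from $T(x,Y)\le1$. ∎

If every site is open, the Combes–Thomas bound [12] gives $|G_{xy}|\le Ce^{-|x-y|/C}$. Suppose an open wall of thickness $h$ separates $X$ from $Y$ in a system $\Lambda$. Enlarging $X$ and $Y$ until every site is open gives

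$$m_s(X,Y|\text{wall})\le C|\Lambda|^2e^{-h/C}. \tag{8}$$

**Lemma 2.** *Let the set $M$ of endpoints of bonds leaving a set $B$ be open. Let $X\subset B\setminus\partial B$ be open, and let $\alpha=\|S^B_{\partial B,X}\|_2$ be computed with $B$ isolated. Then*

$$c\alpha^2\le T(X,M)\le T(X,M\cup B^c)\le C\alpha^2 .$$

*Proof.* Let $V$ be the hopping across the cut, and $G^0$ the Green function without it. Use $G=G^0-GVG^0$ and $G^0=G+G^0VG$. Blocks of $G$ and $G^0$ between open sites have norm at most $1/\Gamma$. ∎

In particular, $\omega_r(x)$ is within a constant factor of $m(B_r(x),\{|z-x|\ge2r\})$ in any system containing the cube. The same holds for means. It also holds when a further set $Z$ is open, in which case we write $\omega_r(x|Z)$.

The next lemma is a block version of the criteria of [7].

**Lemma 3.** *There is $\epsilon_0>0$ with the following property. On a torus with periods at least $8r$, if $\omega_r(x|Z)\le\epsilon_0$ for all $x$, then*

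$$m_s(X,Y|Z)\le C|X|\,e^{-\mathrm{dist}(X,Y)/Cr}. \tag{9}$$

*Proof.* Take $B=B_{2r}(x)$, $X=B_r(x)$ and $\mathrm{dist}(x,Y)\ge4r$, and open $M$. Let $\beta$ be the analogue of $\alpha$ for $Y$ in the isolated complement of $B$. It is independent of $\alpha$. The identity $G=G^0-G^0VG^0+G^0VGVG^0$ gives $\|S_{YX}\|_2\le C\alpha\beta$.

Now close $M\setminus Z$, multiplying all its phases by an independent uniform phase $w$. Up to a phase, the term added in (4) is $A(1-wR)^{-1}A'$. Here $\|R\|\le1$, and Lemma 2 gives $\|A\|_2\le C\beta$ and $\|A'\|_2\le C\alpha$. We use the known estimate [13]

$$\mathbb E_w\|A(1-wR)^{-1}A'\|_2^{1/2}\le C\|A\|_2^{1/2}\|A'\|_2^{1/2}.$$

To verify it, note that for a unit vector $f$ the function $f^\dagger(1-wR)^{-1}f$ has positive real part in the disc and equals 1 at $w=0$. The mean of the square root of its modulus is therefore at most $\sqrt2$. Polarization gives the estimate for vectors, and testing against independent Gaussian vectors gives it for matrices.

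By independence and Lemma 2,

$$m(X,Y|Z)\le C\,\omega_r(x|Z)\,m(M,Y|Z).$$

Cover $M$ by 27 cubes $B_r(x')$ with $|x'-x|\le2r$. For small $\epsilon_0$, Lemma 1 gives

$$m(B_r(x),Y|Z)\le\tfrac12\max_{x'} m(B_r(x'),Y|Z).$$

Iterate this, ending with the bound $m\le C\epsilon_0$, valid when $\mathrm{dist}(x',Y)\ge2r$. This proves (9) for single sites, and Lemma 1 gives the general case. ∎

We say that *the criterion holds at scale $r$* if $\sup_x\omega_r(x)\le\epsilon_0$. By (9) it then holds at every scale above $Cr\ln(2+r)$.

We now prove Theorem 1. The bound $\xi_b\le\xi(t)$ is immediate, since there are cubes far from all seams. For the upper bound we add the seams one at a time.

Keep one, two or three of the seams. They meet in a plane, line or point $\Pi$, which we take to be $\{z_k=0$ for each retained seam$\}$. Assume that the criterion holds at a large scale $\ell$ whenever at least one of these seams is removed. We show two things:

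- $\bar g<\infty$ for this set of seams.
- If $\ell\ge\ell_0(\bar g)$, the criterion holds for this set at some scale below $C(\bar g)\,\ell\ln^6\ell$.

Three such steps, each preceded by enlarging the scale by a logarithm, give (3).

Work on a torus of side $N$, and let $Z=\{\mathrm{dist}(z,\Pi)\le5\ell\}$. Each cube $B_{2\ell}(x)$ either misses a seam or lies inside $Z$. So $\omega_\ell(x|Z)\le\epsilon_0$, by the assumption or by (8), and Lemma 3 gives

$$m_s(X,Y|Z)\le C|X|\,e^{-\mathrm{dist}(X,Y)/C\ell}. \tag{10}$$

To see that $\bar g<\infty$, let $\psi$ fall linearly from 1 on $B_r(x)$ to 0 at distance $2r$, and open $Z$ as well. A pair contributing to $Q(\psi)$ either has an end in $Z\cap B_{2r}(x)$ or has length at least $r$. Since $|Z\cap B_{2r}(x)|\le C\ell r^2$, (10) bounds $\mathbb EQ(\psi)$ uniformly in $r$, $x$ and $N$.

From now on put

$$h=\lceil\ln^2\ell\rceil,\qquad D=\ell h,\qquad N\le\ell^2 .$$

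A quantity is *negligible* if it is smaller than every power of $1/\ell$ as $\ell\to\infty$. Examples are (8), and (10) at distances of order $D$. So is $\omega_r(x)$ for $r\ge D/20$ when its cube misses a seam.

Let $n_a(X)$ be the number of cubes of radius $a\le N/10$ needed to cover $X$. For any deterministic set of open sites, Lemmas 1 and 2 give

$$\mathbb E\sum_{u\in X,\ |v-u|\ge3a}T_{uv}\le C\bar g\,n_a(X). \tag{11}$$

If $a\ge D/10$, only the part of $X$ within distance $D$ of $\Pi$ needs to be covered, up to a negligible error.

It is enough to find $R\ge8D$ with $\omega_R(0)\le\epsilon$, for a small constant $\epsilon$. To see this, cover any $B_{4R}(x)$ by boundedly many cubes of radius $\lfloor R/8\rfloor$. If the double of such a cube misses a seam, its contribution is negligible. Otherwise it lies in some $B_R(y)$ with $y\in\Pi$, and $y$ is at distance at least $2R$ from $\{|z-x|\ge8R\}$. By Lemma 1 and translation invariance along $\Pi$, we get $\omega_{4R}(x)\le C\epsilon+o(1)\le\epsilon_0$.

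Suppose first that $\Pi$ is a line or a point. Put $R=kD$, and open cubic shells of thickness $h$ at the radii $R+jD$, $0<j<k$. Take $\psi=1-j/k$ on shell $j$, with $\psi=1$ on $B_R$ and $\psi=0$ from radius $2R$ on. Pairs that skip a shell are negligible by (8). By (11), the mean transmission between neighboring shells is at most $C\bar g$. Hence $\omega_R(0)^4\le C\bar g/k+o(1)$, and a large constant $k$ finishes this case.

It remains to treat the plane $\Pi=\{z_3=0\}$. Write $|z|_\parallel=\max(|z_1|,|z_2|)$, and for $a\ge 2D$ define the *ring*

$$\Sigma_a=\{a\le|z|_\parallel<a+h,\ |z_3|\le2D\}.$$

**Lemma 4.** *$m_s(B_{a-D},\{|z|\ge a+2D\}\,|\,\Sigma_a)$ is negligible.*

*Proof.* Add to the source the part of the layer $|z_3|\le D$ inside the ring, and add to the sink the part outside it. The layer is now entirely open. By Lemma 1 it suffices to treat one source site $u$ and one sink site $v$.

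If $|u-v|\ge D/2$, use (10). Otherwise both sites lie in the layer, and the ring divides $B=B_D(u)$ completely. With the layer and the ring open throughout,

$$m(u,v)\le m(u,B^c)+m(u,v|B^c).$$

The first term is negligible by (10). The second is negligible by the argument for (8), applied after opening the two sides of $B$. ∎

Let $N$ be a multiple of $2D$. Choose a 2-Lipschitz function $\chi$ on $\mathbb Z/N\mathbb Z$ that is constant on each interval $[jD,jD+h]$ and lies within $h$ of $\mathrm{dist}(\cdot,N\mathbb Z)$. Put $\Phi(z)=\chi(z_1)+i\chi(z_2)$. Let $e(O)=\mathbb EQ(\Phi)$ when the open set is $O$. The function $e$ is increasing in $O$.

A *cell* of scale $r$ is a square of side $3Kr$ in the quadrant $[0,N/2]^2$ of $\Pi$. Measured from its center, it carries three rings:

$$X=\Sigma_{5r},\qquad P=\Sigma_{7r},\qquad \Sigma_{Kr}.$$

We will show that closing the two inner rings of a conducting cell releases energy proportional to its area. This needs a rule for the order of closing.

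**Lemma 5.** *Keep a set $Y$ open and close the sites of a disjoint set $U$ one at a time. Put $a_y=T(y,Y)$ and $A=T(U,Y)$. Suppose that, whenever some ratio $a_y/\tau_y$ is below $\delta$, a site with the least ratio is closed. Call these steps light. Then*

$$\mathbb E\sum_{\rm light}a_y^2/\tau_y\le2\delta\,\mathbb EA_{\rm initial}.$$

*Proof.* Fix $b<\delta$. Steps with ratio at least $b$ occur only from the first time at which all ratios are at least $b$. At that time $\sum_U\tau_y\le A/b$. By (7), $A$ is a supermartingale. Each $\tau_z$ is also a supermartingale, so closing $y$ lowers $\sum_U\tau$ by at least $\tau_y$ in the mean. The mean sum of $\tau_y$ over these steps is thus at most $\mathbb EA_{\rm initial}/b$. Multiply by $2b$ and integrate over $0<b<\delta$. ∎

**Lemma 6.** *There are $K$ and $c_1>0$, depending only on $\bar g$, $\epsilon$ and $\Gamma$, with the following property. Let $r\ge h^2D$, and let $N/r$ stay bounded as $\ell\to\infty$. Let $O=X\cup P\cup F$, where $\Sigma_{Kr}\subset F\subset\{|z|_\parallel\ge Kr\}$. If $\omega_{4r}(0)>\epsilon$, then for large $\ell$*

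$$e(O)-e(F)\ge c_1r^2 .$$

*Proof.* Put $\varphi=\Phi/r$ and $\Delta=[e(O)-e(F)]/r^2$. In whatever way $X\cup P$ is closed, the mean total drop of $Q(\varphi)$ is $\Delta$. Let $F_\infty=F\cap\{|z|\ge2Kr\}$. Initially:

- (a) $\mathbb ET(X,P\cup F)\le C\bar g$ and $\mathbb ET(X,P\cup F)^{1/4}\ge c\epsilon$.
- (b) $\mathbb ET(X\cup P,F)\le C\bar g/\ln K$.
- (c) $\mathbb ET(X,F)$ and $\mathbb ET(X\cup P,F_\infty)$ are negligible.

Claim (c) is Lemma 4, and the first part of (a) is (11). For the second part of (a), put $B=B_{4r}$ and $Y=\{|z|\ge8r\}$. Lemmas 1 and 2 give

$$c\epsilon\le m(B\cup X,P\cup Y)\le m(X,P|B\cup Y)+m(B,P\cup Y|X)+m(B\cup X,Y|P).$$

The last two terms are negligible by Lemma 4, and the first is at most $m(X,P|F)$. For (b), repeat the shell argument with radii $2^j\cdot8r$. There are of order $\ln K$ shells, and (11) bounds the mean transmission between neighbors by $C\bar g$.

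*Step 1: producing one strongly coupled site.* Close $X$ in order of least ratio $a_y/\tau_y$, taking $Y=P\cup F$. Put $\mu=a_y^2/\tau_y\le1$ and $\sigma=S_{Yy}$. Since $A=|Y|-\|S_{YY}\|_2^2$, (5) gives

$$A'-A=-\mu-2\,\mathrm{Re}\,\kappa\,(\sigma^{\sf T}\bar S_{YY}\sigma+\rho\mu).$$

The bracket has modulus at most $2a_y$, so the variance of the step is at most $8\mu$. Thus $f(A)=A/(1+A)$ drops in the mean by at most $10\mu$. By (a) and Hölder's inequality, its initial mean is at least $f_0=(c\epsilon)^4/(1+C\bar g)$.

We may also *match* $y$, by giving $v_y$ the value in the lower half plane for which $\zeta_y=\bar\rho$. The site is then still open, with strength $\Gamma_y=\Gamma|\mathrm{Im}\,v_y|$. With $\sqrt{\Gamma_x\Gamma_y}$ in place of $\Gamma$ in (2), formulas (5)–(7) still apply. The rank one formula shows that matching multiplies each $T_{ay}$, $a\ne y$, by

$$\frac{1-|\zeta_y|^2}{|1-\rho\zeta_y|^2}=\frac1{\tau_y}.$$

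Closing a matched site draws its original phase from the Poisson kernel at $\bar\rho$, whose density is at most $4/\tau_y$. So for any $q\le\tau_y/4$ we can couple the uniform phase to a coin that shows heads with probability $q$, in such a way that on heads the phase has this Poisson law. On heads we match $y$ and leave its phase unrevealed. On tails we close $y$. The final law of the potential is unchanged.

The expressions (6) and (7) are homogeneous of degree one in $T_{\cdot y}$, so matching divides them by $\tau_y$. A step with a coin therefore has the same mean changes as a closing, multiplied by $1-q/\tau_y\ge3/4$. All supermartingales used here remain supermartingales.

Toss such a coin, with $q=\mu/4$, at each step with ratio at least $\delta_1$, until the first heads. Let $p_0$ be the probability that heads occurs. The mean sum of $\mu$ over the steps with a toss is $4p_0$. Apply optional stopping at the first heads to the coupled process in which that site is closed as well. With Lemma 5 this gives

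$$f_0\le p_0+10\,(4p_0+2\delta_1C\bar g).$$

For small $\delta_1$ we obtain $p_0\ge f_0/82$.

On heads, the matched site $x$ has $T(x,Y)\ge\delta_1$. Close the rest of $X$. By (7), $T(x,Y)$ is a submartingale with values in $[0,1]$, and it ends at $\tau_x$. So there are $p,\theta>0$, independent of $K$, and an event $\mathcal E$ of probability at least $p$, on which $x$ is the only open site of $X$ and $\tau_x\ge2\theta$.

*Step 2: making the current at $x$ fluctuate.* Work on $\mathcal E$. Define the matrix $J=S^\dagger\varphi S-\varphi$, so that $d_y=|J_{yy}|^2/\tau_y$. Call the state *good* if

1. $\tau_x\ge\theta$;
2. $T(P,F)\le1/16$;
3. $\sum_{z\in F}T_{xz}(1+|\varphi_z-\varphi_x|^2)\le\theta/32$;
4. $|J_{xx}|^2\le\theta/8$.

Column $x$ of $J$ is $S^\dagger\eta$, where $\eta_z=(\varphi_z-\varphi_x)S_{zx}$. On $P$ we have $|\varphi_z-\varphi_x|\ge1$, so a good state has $\|\eta\|^2\ge\theta/2$. The part of this column on $F$ has norm at most

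$$\|S_{PF}\|\,\|\eta\|+\|\eta_F\|\le\|\eta\|/2,$$

and $|J_{xx}|\le\|\eta\|/2$. Hence in a good state

$$\sum_{y\in P}|J_{yx}|^2\ge\theta/4 . \tag{12}$$

While the state is good, close sites of $P$ as follows. If some ratio $T_{xy}/\tau_y$ is below $\delta$, take a light step. Otherwise $\sum_P\tau_y\le1/\delta$, so by (12) some $y$ has $|J_{yx}|^2\ge\delta\theta\tau_y/4$. Close this site and call the step *heavy*. It satisfies

$$T_{xy}|J_{yx}|^2/\tau_y\ge\delta^2\theta\,\tau_y/4 . \tag{13}$$

Stop when the state is not good, or when the sum of $\tau_y$ over heavy steps reaches $\delta$. By (12), one of these happens.

We estimate the probability of stopping in a bad state. For this, halt the process just before a heavy step that would bring the sum to $\delta$ or more. Put $\mu_y=T_{xy}^2/\tau_y\le\tau_y$. Lemma 5 with $Y=\{x\}$ gives $\mathbb E\sum\mu_y\le3\delta$ up to the halt.

- By (5), $S_{xx}$ is a martingale with step variances $\mu_y$. Failure of condition 1 requires it to move by $\theta/2$, which has probability at most $12\delta/\theta^2$.
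- $T(X\cup P,F)$ is a supermartingale. By (b), condition 2 fails with probability at most $C\bar g/\ln K$. Fix $K$ so that this is at most $p/8$.
- $T(x,F)$ has a negligible mean at the start of Step 2, by (c). Its mean increments are $T_{xy}T(y,F)/\tau_y$. By (7) and (b), $\mathbb E\sum T(y,F)^2/\tau_y\le1$. The Cauchy–Schwarz inequality then bounds its mean at the halt by $\sqrt{3\delta}+o(1)$. The sum in condition 3 is at most $CK^2T(x,F)+C(N/r)^2T(X\cup P,F_\infty)$, and the last transmission is a supermartingale with negligible mean. So condition 3 fails with probability at most $CK^2\sqrt\delta/\theta+o(1)$.
- At any stopping time we could close $x$, releasing $|J_{xx}|^2/\tau_x$. Hence $\mathbb E[|J_{xx}|^2;\mathcal E]\le\Delta$ at such a time, and condition 4 fails with probability at most $8\Delta/\theta$.

Fix $\delta$ small enough. The heavy sum then reaches $\delta$ with probability at least $p/2-8\Delta/\theta$. By (13),

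$$\mathbb E\sum T_{xy}|J_{yx}|^2/\tau_y\ \ge\ \tfrac14\delta^3\theta\,(p/2-8\Delta/\theta). \tag{14}$$

On the other hand, when $y$ is closed, a unit input at $x$ induces the input $\kappa S_{yx}$ at $y$. The output at $y$ has the same modulus. Consequently

$$J'_{xx}=J_{xx}+\kappa S_{yx}J_{xy}+\bar\kappa\bar S_{yx}J_{yx}+|\kappa|^2T_{xy}J_{yy}.$$

By (5), the mean increment has modulus $\sqrt{\mu_yd_y}$. Keeping only the coefficient of $\bar\kappa$, the variance is at least

$$\tau_y^{-1}\big|\bar S_{yx}J_{yx}+\bar\rho\,T_{xy}J_{yy}/\tau_y\big|^2\ \ge\ T_{xy}|J_{yx}|^2/2\tau_y-d_y .$$

Before each step $|J_{xx}|\le1$. Also $\mathbb E\sum d_y\le\Delta$, and $\mathbb E\sum\mu_y\le1$ because $T_{xx}\le1$. Summing the mean increments of $|J_{xx}|^2$ gives

$$\tfrac12\,\mathbb E\sum T_{xy}|J_{yx}|^2/\tau_y\le2\Delta+2\sqrt\Delta . \tag{15}$$

Together, (14) and (15) bound $\Delta$ below by a positive constant. ∎

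We can now finish the case of a plane. Take scales $r_j=b^jh^2D$ for $1\le j\le n$, and $N$ of order $20Kr_n$. At each scale, tile the quadrant by cells, leaving a margin if necessary, and discard the cells that meet a ring of larger scale. The rings of scale $r_i$ have total length at most $CN^2/Kr_i$. They therefore remove at most a fraction $Cb^{j-i}$ of the cells of scale $r_j$. For a large constant $b$, at least $cN^2/(Kr_j)^2$ cells remain at every scale.

Let $O_0$ be the union of their rings, whose total length is at most $CN^2/r_1$. We claim that

$$e(O_0)\le C\bar gN^2. \tag{16}$$

It suffices to treat $\chi(z_1)$. Open in addition the complete sheets $z_1\in[jD,jD+h]$, on each of which $\chi$ is constant. Pairs whose $z_1$ coordinates differ by at least $3D$ are negligible by (8). Every other pair has squared increment at most $C\min(|u-v|,D)^2$.

By (11), pairs joining different sheets contribute at most $CD^2\,\bar gN^2/D^2$. For pairs with an end in $O_0$, use

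$$n_a(O_0)\le C\,hD\,N^2/(r_1a^2),\qquad 1\le a\le D,$$

and sum (11) over dyadic $a$. Pairs of length below 3 are covered by $\sum_vT_{uv}=1$. The total is at most $C\bar gN^2hD\ln D/r_1\le C\bar gN^2$. This proves (16).

Suppose that $\omega_{4r_j}(0)>\epsilon$ for every $j\le n$. Process the cells in increasing order of scale. In each, close all open sites over the cell other than its three rings, and then apply Lemma 6. No ring needed later is touched. Each scale releases at least $cc_1N^2/K^2$, so

$$n\,cc_1N^2/K^2\le e(O_0)\le C\bar gN^2 .$$

This is false for a large $n$ depending only on $\bar g$ and $\Gamma$. The scale $\ell$ is chosen last, so $N/r_j$ is bounded as Lemma 6 requires. Some $R=4r_j\le C(\bar g)\,\ell\ln^6\ell$ therefore has $\omega_R(0)\le\epsilon$. Theorem 1 is proved. ∎

We turn to the conductance and Theorem 2. Suppose $\xi_b<\infty$, so that $\xi=\xi(t_1,t_2,0)$ is finite. The bar is one component of a torus of length $2n+2$ with two seams of hopping zero. Lemma 3 applies to this torus and gives the bound on $\mathbb Eg$.

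Next take sites $x,y$ in the two end layers, and close them last. The rank two resolvent formula gives

$$|G^{\rm closed}_{xy}|\le C|S_{xy}|\,/\,|\det(1-\zeta S)|,$$

where $S$ is the $2\times2$ scattering matrix of $x$ and $y$. Under a common random phase $w$, the determinant becomes $(1-wz_1)(1-wz_2)$ with $|z_i|=1$. Its moment of order $-1/4$ is therefore bounded, and

$$\mathbb E|G^{\rm closed}_{xy}|^{1/4}\le Ce^{-n/C\xi}.$$

The Borel–Cantelli lemma gives $\lambda(L)\le C\xi$. This is (I).

Suppose instead $\xi_b=\infty$, so that $\omega_n>\epsilon_0$ in the bulk for every $n$. Isolate a cube $B_{3n}$ without seams, and open $B_n$ and $Y=\{|z|\ge2n\}$. By Lemmas 1 and 2 and cubic symmetry,

$$m(B_n,\{z_3\ge2n\}\,|\,Y)\ge c .$$

Embed this cube in a long bar of width $L\ge8n$, away from the seams, with everything outside it open. By the resolvent identity and (8), the bound changes by at most $Cn^6e^{-n/C}$. Lemma 1 then gives $m(\{z_3\le n\},\{z_3\ge2n\})\ge c$ for large $n$. Two applications of Lemma 2 cut away the parts beyond layers $n$ and $2n$, leaving $\mathbb E\,g(L,n)^{1/4}\ge c$. This gives (II). The two alternatives exclude each other, as is seen by taking $L=8n$. ∎

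In conclusion, for disorder with any Lorentzian component the mobility edge is exactly independent of the boundary hopping. The shift reported in [5] for Lorentzian disorder cannot be a shift of the transition in the conductance. Moreover $\lambda(L)$ stays bounded for every boundary hopping wherever the bulk is insulating.

By (3), if $\bar g(t)$ stays bounded as the transition is approached from the insulating side, then $\ln\xi(t)/\ln\xi_b\to1$ as $\xi_b$ diverges. The exponent $\nu$ is then the same for all boundary conditions. This boundedness is expected from the finite critical conductance found in [4], but it is a hypothesis, and it is needed only for the statement about $\nu$.

Finally, we note the limits of the result. Pure box disorder, $\gamma=0$, is not covered. We have not shown that alternative (II) occurs, or that $\lambda(L)$ diverges when it does. The boundary dependence of the scaling function and of the critical conductance distribution remains a numerical finding.

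[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[3] D. Braun, G. Montambaux and M. Pascaud, Phys. Rev. Lett. **81**, 1062 (1998).

[4] K. Slevin, T. Ohtsuki and T. Kawarabayashi, Phys. Rev. Lett. **84**, 3915 (2000).

[5] V. Z. Cerovski, arXiv:cond-mat/0701306.

[6] C. Grindall *et al.*, arXiv:2501.16413.

[7] M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[8] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, github.com/openai/math (2026).

[9] M. Büttiker, Phys. Rev. B **33**, 3020 (1986).

[10] D. Roy and N. Kumar, arXiv:0705.2815.

[11] A. MacKinnon and B. Kramer, Z. Phys. B **53**, 1 (1983).

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

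[13] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker and G. Stolz, Invent. Math. **163**, 343 (2006).
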